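\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\hL}{h_L^{p(\cdot)}(\mathbb R^n)}
\newcommand{\hmol}{h_{L,\mathrm{mol},M,\varepsilon}^{p(\cdot)}(\mathbb R^n)}
\newcommand{\Sloc}{S_L^{\mathrm{loc}}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Molecules for local Hardy spaces with variable exponents]
{A short proof of the molecular characterization of local Hardy spaces with variable exponents associated to operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be a non-negative self-adjoint operator with Gaussian heat kernel bounds. We give a short proof of the molecular characterization of the local Hardy space $\hL$, due to Almeida, Betancor, Dalmasso and Rodr\'iguez-Mesa. A dyadic stopping time produces the molecules and bounds their coefficients pointwise by the square function. All the operator estimates come from one weighted $L^2$ lemma. The argument requires less cancellation of the molecules than the original one. We also show that the decay hypothesis in the original statement is too weak when $p^->1$, and we replace it by the sharp one.
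\end{abstract}

\maketitle

\section{Introduction}

Molecules entered the theory of Hardy spaces through the work of Coifman and Weiss \cite{CW} and of Taibleson and Weiss \cite{TW}. In Goldberg's local spaces \cite{Go}, cancellation is required only at small scales. Local Hardy spaces adapted to operators were later studied, among others, in \cite{CMY} and \cite{CMM}, and Hardy spaces with variable exponents in \cite{CuW} and \cite{NS}.

Almeida, Betancor, Dalmasso and Rodr\'iguez-Mesa \cite{ABDR} brought these directions together in the space $\hL$. Their main theorem describes it by molecules. The proof uses atomic decompositions of global and local tent spaces, identifies a Hardy space associated with the identity operator with a mixed-norm space, and estimates molecules annulus by annulus. Liu, Wang, Zhao and Zuo \cite{LWZZ} and Lin and Zhu \cite{LZ} extended the theorem to ball quasi-Banach function spaces over doubling spaces. Both papers keep the Hardy space of the identity and assume a vector-valued maximal inequality.

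The purpose of this paper is to prove the theorem of \cite{ABDR} directly, without those tools. We first fix the setting.

Let $p:\Rn\to(0,\infty)$ have infimum $p^->0$ and supremum $p^+<\infty$, and put
\[
s=\min\{1,p^-\},\qquad
\|f\|_{p(\cdot)}=\inf\Big\{\lambda>0:\int_{\Rn}|f(x)/\lambda|^{p(x)}dx\le1\Big\}.
\]
We always assume that $p\in C^{\rm log}(\Rn)$. This means that, for some constants $C$ and $p_\infty$ and all $x\ne y$,
\[
|p(x)-p(y)|\le\frac{C}{\log(e+1/|x-y|)},\qquad
|p(x)-p_\infty|\le\frac{C}{\log(e+|x|)}.
\]

The operator $L$ is non-negative and self-adjoint on $L^2(\Rn)$, and $e^{-tL}$ has a kernel bounded in modulus by $Ct^{-n/2}e^{-c|x-y|^2/t}$ for every $t>0$. For $f\in L^2(\Rn)$ set
\begin{align*}
\Sloc(f)(x)&=\Big(\int_0^1\int_{B(x,t)}|t^2Le^{-t^2L}f(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\\
S_I(f)(x)&=\Big(\int_0^\infty\int_{B(x,t)}|t^2e^{-t^2}f(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},
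\end{align*}
and $\mathcal Sf=\Sloc(f)+S_I(e^{-L}f)$. The space $\hL$ is the completion of the set of $f\in L^2(\Rn)$ with
\[
\|f\|_{h}=\|\Sloc(f)\|_{p(\cdot)}+\|S_I(e^{-L}f)\|_{p(\cdot)}<\infty.
\]
Clearly $\|f\|_h\sim\|\mathcal Sf\|_{p(\cdot)}$.

For a ball $B=B(x_B,r_B)$ let $S_0(B)=B$ and $S_i(B)=2^iB\setminus2^{i-1}B$, $i\in\mathbb N$. Given $\varepsilon>0$, we abbreviate
\[
[g]_{B,\varepsilon}=\sup_{i\ge0}\,2^{i\varepsilon}|2^iB|^{-1/2}\|\chi_{2^iB}\|_{p(\cdot)}\|g\|_{L^2(S_i(B))}.
\]
Let $M\in\mathbb N$. A function $m\in L^2(\Rn)$ is a $(p(\cdot),2,M,\varepsilon)_{L,\rm loc}$-molecule associated with $B$, or simply a molecule, in either of the following cases:
\begin{enumerate}[label=(\Roman*)]
\item $r_B\ge1$ and $[m]_{B,\varepsilon}\le1$;
\item $r_B<1$ and $m=L^Mb$, where $b\in D(L^M)$ and $[L^kb]_{B,\varepsilon}\le r_B^{2(M-k)}$ for $k=0,\dots,M$.
\end{enumerate}
A molecular representation of $f$ is an identity $f=\sum_j\lambda_jm_j$ in $L^2(\Rn)$, with $\lambda_j>0$ and $m_j$ a molecule associated with a ball $B_j$. Its coefficient function is
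\[
\Lambda=\Big(\sum_j\Big(\frac{\lambda_j\chi_{B_j}}{\|\chi_{B_j}\|_{p(\cdot)}}\Big)^s\Big)^{1/s}.
\]
Let $\|f\|_{\rm mol}$ be the infimum of $\|\Lambda\|_{p(\cdot)}$ over all these representations. Allowing finite sums changes nothing, since zero molecules can be added with arbitrarily small coefficients. The space $\hmol$ is the completion of the set of $f\in L^2(\Rn)$ with $\|f\|_{\rm mol}<\infty$.

\begin{thm}\label{main}
Let $p\in C^{\rm log}(\Rn)$ with $p^+<2$, and let $\varepsilon>0$ and $M\in\mathbb N$.
\begin{enumerate}[label=(\roman*)]
\item If $\varepsilon>n(1/s-1/p^+)$ and $2M>n(1/s-1)$, then $\|f\|_h\le C\|f\|_{\rm mol}$ for every $f\in L^2(\Rn)$.
\item Every $f\in L^2(\Rn)$ has a molecular representation with $\Lambda\le C\,\mathcal Sf$ pointwise. In particular, $\|f\|_{\rm mol}\le C\|f\|_h$.
\end{enumerate}
\end{thm}

Extended by density, these inequalities are the embeddings $\hmol\subset\hL$ and $\hL\subset\hmol$ of \cite[Theorem 1.1]{ABDR}. Under the hypotheses of (i) the two spaces coincide, with equivalent quasi-norms. We also recover the following estimate from \cite[Corollary 1.2]{ABDR}.

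\begin{cor}\label{cor}
If $p\in C^{\rm log}(\Rn)$ and $p^+<2$, then $\|f\|_{p(\cdot)}\le C\|f\|_h$ for every $f\in L^2(\Rn)$.
\end{cor}

In \cite{ABDR}, part (i) is stated under the hypotheses
\begin{equation}\label{old}
\varepsilon>n\Big(\frac1{p^-}-\frac1{p^+}\Big),\qquad
2M>n\Big(\frac2{p^-}-\frac12-\frac1{p^+}\Big).
\end{equation}
Our condition on $M$ always follows from \eqref{old}, and our condition on $\varepsilon$ is the one in \eqref{old} when $p^-\le1$. Thus Theorem \ref{main} contains the original statement except when $p^->1$ and $\varepsilon\le n(1-1/p^+)$. In that range the original statement is false.

\begin{prop}\label{sharp}
Let $p\in C^{\rm log}(\Rn)$ satisfy $1<p^-\le p^+<2$ and be equal to $p^+$ outside a bounded set. If $0<\varepsilon\le n(1-1/p^+)$, then, whatever $L$ and $M$ are, there is no constant $C$ such that $\|f\|_h\le C\|f\|_{\rm mol}$ for all $f\in L^2(\Rn)$.
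\end{prop}

For instance, $p\equiv3/2$ and $\varepsilon=n/3$ give a counterexample. The discrepancy comes from the proof of \cite[Lemma 3.9]{ABDR}, where an estimate for dilated balls is applied with any $r<p^-$, although it requires $r<s$. The hypotheses in \cite{LZ} and \cite{LWZZ} are written with an index at most $s$, in agreement with this correction.

Two observations make the proof short. First, we stop the partial sums of a dyadic square function instead of working with the level sets of $\mathcal Sf$. Then no Whitney covering, density argument or maximal function is needed to bound the coefficients. Second, we measure a molecule by one weighted $L^2$ norm. The weight almost commutes with the semigroup, and this fact serves both halves of the theorem.

The devices themselves are classical. The stopping time is that of martingale Hardy spaces (see \cite{We}, and \cite{JWZW} for variable exponents) and of the atomic decomposition of the Frazier--Jawerth sequence spaces (\cite{FJ}; see \cite[Section 2.3]{Gr}). Weighted $L^2$ norms occur in the original definition of molecules in \cite{CW} and \cite{TW}, and commuting a slowly varying weight with a localized kernel is a standard technique. Lemma \ref{sum} is a version with tails of the summation lemmas in \cite{GK} and \cite[Lemma 4.1]{Sa}; see also \cite{CMN} for the duality argument. The reproducing formula is the one used in \cite{ABDR} and \cite{CMY}. Besides the spectral theorem and elementary inequalities, we quote only three results: duality and the scalar maximal theorem in variable Lebesgue spaces, and the Gaussian bounds for time derivatives of the heat kernel.

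Section 2 contains the facts that involve the exponent, and Section 3 those that involve the operator. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4, and Proposition \ref{sharp} in Section 5.

The letters $C$ and $c$ stand for positive constants. They may depend on $n$, $p$, $L$ and the numerical parameters that have been fixed, but never on the functions, the balls or $t$.

\section{Molecules and weighted \texorpdfstring{$L^2$}{L2} norms}

Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator. Let $q:\Rn\to[1,\infty]$ be measurable, with $1/q+1/q'=1$. In the definition of $\|\cdot\|_{q(\cdot)}$ one takes $a^\infty=0$ for $0\le a\le1$ and $a^\infty=\infty$ for $a>1$. We use the following two results.
\begin{enumerate}[label=(V\arabic*)]
\item For every measurable $g$, $\|g\|_{q(\cdot)}\sim\sup\{\int|g|h: h\ge0,\ \|h\|_{q'(\cdot)}\le1\}$ \cite[Corollary 3.2.14]{DHHR}.
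\item If $q^->1$ and $1/q$ satisfies the two log-H\"older conditions, then $\mathcal M$ is bounded on $L^{q(\cdot)}(\Rn)$. The case $q^+=\infty$ is allowed \cite[Theorem 4.3.8]{DHHR}.
\end{enumerate}
The identity $\||g|^a\|_{q(\cdot)/a}=\|g\|_{q(\cdot)}^a$, $a>0$, is immediate from the definition.

For a ball $B$ and $\gamma>0$ we put
\[
\rho_B(x)=1+\frac{|x-x_B|}{r_B},\qquad
\|g\|_{B,\gamma}=|B|^{-1/2}\|\rho_B^\gamma g\|_2.
\]
Note that $2^{i-1}\le\rho_B\le2^{i+1}$ on $S_i(B)$.

\begin{lem}\label{sum}
Let $p^+<u<\infty$ and $\gamma>n(1/s-1/u)$. If $\|\rho_{B_j}^\gamma g_j\|_u\le c_j|B_j|^{1/u}$ for every $j$, then
\[
\Big\|\sum_j|g_j|\Big\|_{p(\cdot)}\le C\Big\|\Big(\sum_jc_j^s\chi_{B_j}\Big)^{1/s}\Big\|_{p(\cdot)}.
\]
\end{lem}

\begin{proof}
Let $q=p/s\geq 1$ and $\theta=(u/s)'$. Then $\gamma s\theta>n$ and $\inf q'>\theta$. Take $h\ge0$ with $\|h\|_{q'(\cdot)}\le1$ and set $H=(\mathcal M(h^\theta))^{1/\theta}$. By (V2) for the exponent $q'/\theta$, we have $\|H\|_{q'(\cdot)}\le C$. For every ball $B$,
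\[
\int h^\theta\rho_B^{-\gamma s\theta}\le C\sum_{i\ge0}2^{-i\gamma s\theta}\int_{2^iB}h^\theta\le C|B|\inf_BH^\theta.
\]
H\"older's inequality with exponents $u/s$ and $\theta$ therefore gives
\[
\int|g_j|^sh\le Cc_j^s|B_j|\inf_{B_j}H\le Cc_j^s\int_{B_j}H.
\]
Since $s\le1$, summing in $j$ and using (V1) we get
\[
\int\Big(\sum_j|g_j|\Big)^sh\le C\int\Big(\sum_jc_j^s\chi_{B_j}\Big)H\le C\Big\|\sum_jc_j^s\chi_{B_j}\Big\|_{q(\cdot)}.
\]
Taking the supremum over $h$ and applying (V1) again proves the lemma.
\end{proof}

The case of a single term gives the growth of the norms of balls. If $u>p^+$ and $d>n/s$, then
\begin{equation}\label{balls}
c\,\lambda^{n/u}\|\chi_B\|_{p(\cdot)}\le\|\chi_{\lambda B}\|_{p(\cdot)}\le C\lambda^d\|\chi_B\|_{p(\cdot)},\qquad\lambda\ge1.
\end{equation}
Indeed, take $\gamma=d-n/u$. For the left inequality use $g_1=\chi_B$, $B_1=\lambda B$ and $c_1=2^\gamma\lambda^{-n/u}$. For the right one use $g_1=\chi_{\lambda B}$, $B_1=B$ and $c_1=2^\gamma\lambda^d$.

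\begin{lem}\label{compare}
Let $\varepsilon,\gamma>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma<\varepsilon+n/p^+-n/2$, then $\|\chi_B\|_{p(\cdot)}\|g\|_{B,\gamma}\le C[g]_{B,\varepsilon}$.
\item If $\gamma>\varepsilon+n/s-n/2$, then $[g]_{B,\varepsilon}\le C\|\chi_B\|_{p(\cdot)}\|g\|_{B,\gamma}$.
\end{enumerate}
\end{lem}

\begin{proof}
With $a_i=2^{i\gamma}|B|^{-1/2}\|g\|_{L^2(S_i(B))}$ and $d=\gamma-\varepsilon+n/2$, we have
\[
\|g\|_{B,\gamma}^2\sim\sum_{i\ge0}a_i^2,\qquad
[g]_{B,\varepsilon}=\sup_{i\ge0}\,2^{-id}\|\chi_{2^iB}\|_{p(\cdot)}\,a_i.
\]
In case (a), choose $u>p^+$ with $d<n/u$. By \eqref{balls}, $\|\chi_B\|_{p(\cdot)}a_i\le C2^{i(d-n/u)}[g]_{B,\varepsilon}$, and we sum the squares. In case (b), $d>n/s$, so $2^{-id}\|\chi_{2^iB}\|_{p(\cdot)}\le C\|\chi_B\|_{p(\cdot)}$ by \eqref{balls}.
\end{proof}

\section{Weighted estimates for the semigroup}

For $k=0,1,2,\dots$ let $\Psi_t^k=(t^2L)^ke^{-t^2L}$. By \cite[Theorem 6.17]{Ou}, this operator has a kernel satisfying
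\begin{equation}\label{gauss}
|\Psi_t^k(x,y)|\le Ct^{-n}e^{-c|x-y|^2/t^2},\qquad t>0.
\end{equation}
For $k\ge1$ the spectral theorem gives
\begin{equation}\label{quad}
\int_0^\infty\|\Psi_t^kg\|_2^2\frac{dt}t\le C\|g\|_2^2.
\end{equation}
Let $\mathcal H=L^2(\Rn\times(0,1),dy\,dt/t)$. We extend each $F\in\mathcal H$ by zero for $t\ge1$ and write $F_t=F(\cdot,t)$. By \eqref{quad}, for $k\ge1$ the map $g\mapsto(\Psi_t^kg)_{0<t<1}$ is bounded from $L^2(\Rn)$ into $\mathcal H$. Its adjoint is the bounded operator $\pi_k:\mathcal H\to L^2(\Rn)$ given by the weak integral
\[
\pi_kF=\int_0^1\Psi_t^kF_t\,\frac{dt}t.
\]

Fix $\gamma>n/2$ and a ball $B$ of radius $r$, and put
\[
w=\rho_B^\gamma,\qquad w_t=w+(t/r)^\gamma.
\]
Since $\rho_B(x)\le\rho_B(y)+|x-y|/r$, we have
\begin{equation}\label{slow}
w_t(x)\le C(1+|x-y|/t)^\gamma\,w_t(y),\qquad t>0.
\end{equation}

\begin{lem}\label{key}
Let $k\ge0$ and $wg\in L^2(\Rn)$.
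\begin{enumerate}[label=(\alph*)]
\item If $0<t\le4\sqrt n\,r$, then $\|w\Psi_t^kg-\Psi_t^k(wg)\|_2\le C(t/r)\|wg\|_2$.
\item If $t\ge r$, then $\|w_t\Psi_t^kg\|_2\le C(t/r)^{\gamma-n/2}\|wg\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_t(z)=t^{-n}(1+|z|/t)^{\gamma+1}e^{-c|z|^2/t^2}$, with $c$ as in \eqref{gauss}. Then $\|G_t\|_1\le C$ and $\|G_t\|_2\le Ct^{-n/2}$.

(a) Put $\delta=|x-y|/r$. Both $\rho_B(x)$ and $\rho_B(y)$ lie in $[1,(1+\delta)\rho_B(y)]$, and they differ by at most $\delta$. By the mean value theorem,
\[
|w(x)-w(y)|\le\gamma\delta(1+\delta)^\gamma w(y)\le C\,\frac tr\Big(1+\frac{|x-y|}t\Big)^{\gamma+1}w(y).
\]
Hence $|w\Psi_t^kg-\Psi_t^k(wg)|\le C(t/r)\,G_t*|wg|$, and Young's inequality applies.

(b) By \eqref{gauss} and \eqref{slow}, $|w_t\Psi_t^kg|\le CG_t*|wg|+C(t/r)^\gamma G_t*|g|$. Thus
\[
\|w_t\Psi_t^kg\|_2\le C\|wg\|_2+C(t/r)^\gamma t^{-n/2}\|g\|_1.
\]
Since $\gamma>n/2$, we have $\|g\|_1\le\|w^{-1}\|_2\|wg\|_2\le Cr^{n/2}\|wg\|_2$, and (b) follows.
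\end{proof}

Part (a) lets us insert the weight in the two unweighted bounds above. Let $k\ge1$. From (a) and \eqref{quad} we get
\begin{equation}\label{wquad}
\int_0^r\|w\Psi_t^kg\|_2^2\frac{dt}t\le C\|wg\|_2^2.
\end{equation}
If $wF\in\mathcal H$ and $F_t=0$ for $t>4\sqrt n\,r$, then, testing against bounded functions with compact support and using (a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{wpi}
\|w\,\pi_kF\|_2\le\|\pi_k(wF)\|_2+C\int_0^{4\sqrt n\,r}\frac tr\,\|wF_t\|_2\frac{dt}t\le C\|wF\|_{\mathcal H}.
\end{equation}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\subsection{Proof of Theorem \ref{main} (i)}

The hypotheses allow us to choose $\gamma$ with
\begin{equation}\label{gamma}
\frac ns-\frac n2<\gamma<\min\Big\{\varepsilon+\frac n{p^+}-\frac n2,\ 2M+\frac n2\Big\}.
\end{equation}
In particular $\gamma>n/2$. Let $m$ be a molecule associated with a ball $B$ of radius $r$, let $w$ and $w_t$ be as in Section 3, and put $\beta=|B|^{1/2}\|\chi_B\|_{p(\cdot)}^{-1}$. By Lemma \ref{compare}(a), $\|wm\|_2\le C\beta$. When $r<1$ we also have $m=L^Mb$ with $\|wb\|_2\le Cr^{2M}\beta$. We claim that
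\begin{equation}\label{claim}
\|w\,\mathcal Sm\|_2\le C\beta.
\end{equation}

By \eqref{slow}, $w(x)\le Cw_t(y)$ when $|x-y|<t$. Also $w_t\le(1+t^\gamma)w_1$. Hence Fubini's theorem gives
\begin{align*}
\|w\,\mathcal Sm\|_2^2
&\le C\int_0^1\|w_t\Psi_t^1m\|_2^2\frac{dt}t+C\int_0^\infty t^4e^{-2t^2}\|w_te^{-L}m\|_2^2\frac{dt}t\\
&\le C\int_0^1\|w_t\Psi_t^1m\|_2^2\frac{dt}t+C\|w_1\Psi_1^0m\|_2^2.
\end{align*}
For $t\le r$ we have $w_t\le2w$. By \eqref{wquad}, the part of the last integral with $t\le r$ is at most $C\beta^2$.

If $r\ge1$, only the last term remains. Lemma \ref{key}(a) with $t=1$ gives $\|w_1\Psi_1^0m\|_2\le2\|we^{-L}m\|_2\le C\|wm\|_2\le C\beta$.

If $r<1$, then $\Psi_t^km=t^{-2M}\Psi_t^{k+M}b$, and Lemma \ref{key}(b) gives
\[
\|w_t\Psi_t^km\|_2\le C(r/t)^{2M+n/2-\gamma}\beta,\qquad t\ge r,\quad k=0,1.
\]
The exponent is positive by \eqref{gamma}. So the integral over $r<t<1$ and the last term are both at most $C\beta^2$. This proves \eqref{claim}.

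Now let $f=\sum_j\lambda_jm_j$ be a molecular representation. Each $\Psi_t^k$ is bounded on $L^2(\Rn)$, so $|\Psi_t^kf|\le\sum_j\lambda_j|\Psi_t^km_j|$ almost everywhere. By Minkowski's inequality, $\mathcal Sf\le\sum_j\lambda_j\mathcal Sm_j$. In view of \eqref{claim}, Lemma \ref{sum} applies with $u=2$, $g_j=\lambda_j\mathcal Sm_j$ and $c_j=C\lambda_j/\|\chi_{B_j}\|_{p(\cdot)}$. It yields $\|\mathcal Sf\|_{p(\cdot)}\le C\|\Lambda\|_{p(\cdot)}$, as required. \qed

\subsection{Proof of Theorem \ref{main} (ii)}

Fix $\gamma>\varepsilon+n/s-n/2$, so that $\gamma>n/2$. Let $\kappa=2^{M+3}/(M+1)!$ and $P(z)=\sum_{k=0}^{M+1}(2z)^k/k!$. The substitution $v=2t^2z$ and integration by parts show that
\[
\kappa\int_0^1(t^2z)^{M+2}e^{-2t^2z}\frac{dt}t+P(z)e^{-2z}=1,\qquad z\ge0.
\]
Given $f\in L^2(\Rn)$, put $g=e^{-L}f$ and define $F\in\mathcal H$ by $F_t=\Psi_t^1f$, $0<t<1$. By the spectral theorem,
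\begin{equation}\label{repro}
f=P(L)e^{-L}g+\kappa\,\pi_{M+1}F.
\end{equation}
We decompose the two terms in turn. All cubes are half-open, $\ell_Q$ is the side length of a cube $Q$, and $B_Q$ is the open ball inscribed in $Q$.

\emph{The first term.} Tile $\Rn$ by cubes $R$ of side $2$, so that $B_R$ has radius $1$. Set
\[
f_R=P(L)e^{-L}(g\chi_R),\qquad c_R=\|g\chi_R\|_2.
\]
The series $\sum_Rf_R$ converges unconditionally in $L^2(\Rn)$ to $P(L)e^{-L}g$. The operator $P(L)e^{-L}$ is a linear combination of the $\Psi_1^k$, and $\rho_{B_R}\le1+\sqrt n$ on $R$. Hence Lemma \ref{key}(b) with $t=r=1$ gives
\begin{equation}\label{lowsize}
\|f_R\|_{B_R,\gamma}\le Cc_R.
\end{equation}
If $x\in R$ and $t>2\sqrt n$, then $R\subset B(x,t)$. Therefore $c_R\le CS_I(g)(x)$ on $R$, and
\begin{equation}\label{lowcoef}
\sum_Rc_R^s\chi_{B_R}\le C\,S_I(g)^s.
\end{equation}

\emph{The second term.} Let $\mathcal D$ be the family of dyadic cubes with side at most $1$. The boxes $W_Q=Q\times[\sqrt n\,\ell_Q,2\sqrt n\,\ell_Q)$, $Q\in\mathcal D$, partition $\Rn\times(0,2\sqrt n)$. Define
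\[
a_Q^2=\frac1{|Q|}\iint_{W_Q}|F|^2\frac{dy\,dt}t,\qquad
\sigma_Q^2=\sum_{Q'\in\mathcal D,\ Q'\supseteq Q}a_{Q'}^2.
\]
The last sum has finitely many terms. If $x\in Q'$ and $(y,t)\in W_{Q'}$, then $|x-y|<t$ and $t^n\le C|Q'|$. Since the boxes are disjoint,
\begin{equation}\label{cone}
\sigma_Q\le C\Sloc(f)(x),\qquad x\in Q.
\end{equation}

For $\nu\in\mathbb Z$ let $\mathcal D_\nu=\{Q\in\mathcal D:2^\nu<\sigma_Q\le2^{\nu+1}\}$, and let $\mathcal T_\nu$ be the set of maximal cubes of $\mathcal D_\nu$. For $T\in\mathcal T_\nu$ put
\[
c_T=2^\nu,\qquad F_T=\sum_{Q\in\mathcal D_\nu,\ Q\subseteq T}F\chi_{W_Q}.
\]
A cube $Q$ with $\sigma_Q>0$ occurs in exactly one of these sums. If $\sigma_Q=0$, then $F=0$ almost everywhere on $W_Q$. So $F=\sum_TF_T$ is an orthogonal sum in $\mathcal H$, where $T$ runs over $\bigcup_\nu\mathcal T_\nu$. Consequently the functions $f_T=\kappa\,\pi_{M+1}F_T$ add up to $\kappa\,\pi_{M+1}F$, unconditionally in $L^2(\Rn)$.

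For each $\nu$, a point $x$ lies in at most one $T\in\mathcal T_\nu$, and in that case $2^\nu<\sigma_T\le C\Sloc(f)(x)$ by \eqref{cone}. Summing a geometric series,
\begin{equation}\label{highcoef}
\sum_Tc_T^s\chi_{B_T}\le C\,\Sloc(f)^s.
\end{equation}

Next, take finitely many cubes of $\mathcal D_\nu$ with a common point. They are nested, so the sum of their $a_Q^2$ is at most $\sigma_{Q_0}^2\le4^{\nu+1}$, where $Q_0$ is the smallest of them. Thus $\sum_{Q\in\mathcal D_\nu}a_Q^2\chi_Q\le4^{\nu+1}$ everywhere. Integrating over $T\in\mathcal T_\nu$, we obtain
\begin{equation}\label{energy}
\|F_T\|_{\mathcal H}^2=\sum_{Q\in\mathcal D_\nu,\ Q\subseteq T}a_Q^2|Q|\le4c_T^2|T|.
\end{equation}

Let $b_T=\kappa\,\pi_1(t^{2M}F_T)$ and $0\le k\le M$. For $v\in D(L^k)$ we have $\Psi_t^1L^kv=t^{-2k}\Psi_t^{k+1}v$, and so
\[
\langle b_T,L^kv\rangle=\kappa\,\langle\pi_{k+1}(t^{2(M-k)}F_T),v\rangle.
\]
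As $L^k$ is self-adjoint, $b_T\in D(L^k)$ and $L^kb_T=\kappa\,\pi_{k+1}(t^{2(M-k)}F_T)$. In particular $L^Mb_T=f_T$. The ball $B_T$ has radius $r=\ell_T/2<1$, the function $F_T$ vanishes outside $T\times(0,4\sqrt n\,r)$, and $\rho_{B_T}\le1+\sqrt n$ on $T$. Hence \eqref{wpi} and \eqref{energy} give
\begin{equation}\label{highsize}
\|L^kb_T\|_{B_T,\gamma}\le Cr^{2(M-k)}c_T,\qquad k=0,\dots,M.
\end{equation}

\emph{Conclusion.} Discard the cubes $R$ with $c_R=0$, for which $f_R=0$. Put
\[
\lambda_R=C_0c_R\|\chi_{B_R}\|_{p(\cdot)},\qquad\lambda_T=C_0c_T\|\chi_{B_T}\|_{p(\cdot)}.
\]
By \eqref{lowsize}, \eqref{highsize} and Lemma \ref{compare}(b), for a sufficiently large constant $C_0$ every $f_R/\lambda_R$ is a molecule of type (I) and every $f_T/\lambda_T$ is a molecule of type (II). By \eqref{repro}, $f=\sum_Rf_R+\sum_Tf_T$ is then a molecular representation. Adding \eqref{lowcoef} and \eqref{highcoef} gives $\Lambda\le C\,\mathcal Sf$. \qed

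\subsection{Proof of Corollary \ref{cor}}

Choose $\varepsilon$, $M$ and $\gamma$ satisfying \eqref{gamma}, and let $f=\sum_j\lambda_jm_j$ be the representation given by Theorem \ref{main}(ii). Then $|f|\le\sum_j\lambda_j|m_j|$ almost everywhere, and $\|m_j\|_{B_j,\gamma}\le C\|\chi_{B_j}\|_{p(\cdot)}^{-1}$ by Lemma \ref{compare}(a). Lemma \ref{sum} with $u=2$ gives $\|f\|_{p(\cdot)}\le C\|\Lambda\|_{p(\cdot)}\le C\|f\|_h$. \qed

\section{Proof of Proposition \ref{sharp}}

Write $q=p^+$ and $\omega_n=|B(0,1)|$. Let $N$ be large, and choose a ball $B^*$ of radius $N$ such that $p=q$ on $5B^*$. Let $x_1,\dots,x_J$ be the points of $2\mathbb Z^n\cap B^*$. Then $J\le CN^n$, and the balls $B_j=B(x_j,1)$ are disjoint. Define
\[
m_j(x)=2^{-n}\omega_n^{-1/q}(1+|x-x_j|)^{-n}\chi_{B^*}(x),\qquad f=\sum_{j=1}^Jm_j.
\]
If $S_i(B_j)$ meets $B^*$, then $2^i<4N$. In that case $2^iB_j\subset5B^*$ and $\|\chi_{2^iB_j}\|_{p(\cdot)}=(2^{in}\omega_n)^{1/q}$. Since $m_j\le2^{-in}\omega_n^{-1/q}$ on $S_i(B_j)$, we get
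\[
[m_j]_{B_j,\varepsilon}\le\sup_{i\ge0}2^{i(\varepsilon+n/q-n)}=1.
\]
So each $m_j$ is a molecule of type (I), and
\[
\|f\|_{\rm mol}\le\omega_n^{-1/q}\Big\|\sum_{j=1}^J\chi_{B_j}\Big\|_q=J^{1/q}\le CN^{n/q}.
\]
On the other hand, for $x\in\frac12B^*$,
\[
f(x)\ge c\sum_{z\in2\mathbb Z^n\cap B(x,N/2)}(1+|x-z|)^{-n}\ge c\log N.
\]
By Corollary \ref{cor}, $\|f\|_h\ge c\|f\|_{p(\cdot)}\ge cN^{n/q}\log N$. Letting $N\to\infty$ completes the proof. \qed

\end{document}
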